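\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\Wim}{W_{\mathrm{im}}}
\newcommand{\Sphere}[1]{S^{#1}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Infinitesimal deformations of sphere mappings]{Polynomials on the sphere and infinitesimal deformations of sphere mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Reiter's theorem that the homogeneous sphere map has the largest space of infinitesimal deformations among holomorphically nondegenerate rational sphere maps of degree $d$, and is, up to unitary equivalence, the only polynomial map with this property. Infinitesimal deformations are identified with scalar polynomials on the sphere. The bound then becomes a count of monomials, and the case of equality a comparison of degree and vanishing order. The rational maps attaining the bound are characterized as well.
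\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with rational maps of the \textit{unit sphere}
\[
\Sphere{2n-1}=\{z\in\C^n:\|z\|^2=z\cdot\bar z=1\},\qquad n\geq 2,
\]
into a sphere $\Sphere{2m-1}$, where $v\cdot w=\sum_j v_jw_j$. For $d\geq1$ put $K=K(n,d)=\binom{n+d-1}{d}$. The basic example of degree $d$ is the \textit{homogeneous sphere map}
\[
H^d_n=(h_1,\ldots,h_K)=\Bigl(\sqrt{d!/\alpha!}\;z^\alpha\Bigr)_{|\alpha|=d},
\qquad \|H^d_n(z)\|^2=\|z\|^{2d}.
\]
Rudin \cite{Rudin84} and D'Angelo \cite{DAngelo88} showed that every sphere map whose components are homogeneous polynomials of degree $d$ is obtained from it by a linear isometry.

An \textit{infinitesimal deformation} of a sphere map $H$ is a $\C^m$-valued map $X$, holomorphic near $\Sphere{2n-1}$, with $\re(X\cdot\bar H)=0$ on $\Sphere{2n-1}$. These maps form a real vector space $\hol(H)$, which Della Sala, Lamel and Reiter \cite{dSLR17,dSLR19} used to study local rigidity. Following Lamel and Mir \cite{LM17}, $H$ is \textit{holomorphically nondegenerate} if the stronger equation $X\cdot\bar H=0$ forces $X=0$. The aim is to give a simple proof of the main result of Reiter's article \cite{Reiter19}.

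\begin{theorem}[{\cite[Theorem 2]{Reiter19}}]\label{thm:main}
Every holomorphically nondegenerate rational map $H:\Sphere{2n-1}\to\Sphere{2m-1}$ of degree $d$ satisfies
\[
\dim_\R\hol(H)\leq\dim_\R\hol(H^d_n)=\frac{2d+n}{n}\,K(n,d)^2.
\]
For polynomial $H$, equality holds if and only if $H$ is unitarily equivalent to $H^d_n$.
\end{theorem}

References to \cite{Reiter19} follow its arXiv version, in which the factor is misprinted as $(2d+n)/d$. The count in Section~7 of that article adds up to the value above. For $d=1$ this value is $n(n+2)$, the dimension of the automorphism group of the sphere.

The proof in \cite{Reiter19} embeds $\hol(H)$ into $\hol(H^d_n)$ by means of D'Angelo's \textit{reflection matrix} $V_H$ \cite{DAngelo03}. It obtains the nondegeneracy of $H^d_n$ from commutator identities for CR vector fields, and computes $\hol(H^d_n)$ by solving a system of matrix equations. In the case of equality it inverts $V_H$, identifies the top degree part of $H$, and removes the lower order terms by induction.

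Here these steps are replaced by one observation. If $H=P/Q$ and $X\in\hol(H)$, then the scalar function $QX\cdot\bar P$ has degree at most $d$ in $\bar z$. Being purely imaginary on the sphere, it can be written there with degree at most $d$ in $z$ as well. Thus $\hol(H)$ embeds into a space of polynomials which does not depend on $H$ and has a monomial basis. The bound, its value and the case of equality are all read off from this embedding.

The tools, Fourier coefficients along circles and homogenization, are due to D'Angelo \cite{DAngelo88,DAngelo91}. They were applied to infinitesimal deformations in \cite{dSLR19,Reiter19}, and the function $QX\cdot\bar P$ already occurs in \cite[Proposition 3 and Lemma 5]{Reiter19}. Real polynomials of degree at most $d$ in each of $z$ and $\bar z$ are a standard way of encoding the sphere maps themselves, see \cite{DAngelo16,DL16}.

The proof of Theorem~\ref{thm:main} is contained in Sections~\ref{sec:hom} and~\ref{sec:inf}, and uses neither the reflection matrix nor CR vector fields. Section~\ref{sec:nondeg} is a supplement. It gives a direct proof of the other theorem in the introduction of \cite{Reiter19}, and then settles the case of equality for rational maps. The notions in the following statement are recalled there.

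\begin{theorem}[{\cite[Theorem 1]{Reiter19}}]\label{thm:rank}
A rational map $H:\Sphere{2n-1}\to\Sphere{2m-1}$ of degree $d$ is
\begin{itemize}
\item[(a)] finitely nondegenerate at $p\in\Sphere{2n-1}$ exactly when $V_H(p)$ has rank $m$;
\item[(b)] holomorphically nondegenerate exactly when $V_H$ has generic rank $m$ on $\Sphere{2n-1}$.
\end{itemize}
\end{theorem}

\section{Preliminaries}

This section fixes the notation. From now on $S=\Sphere{2n-1}$.

\subsection{Holomorphic functions and sphere maps}

Let $\cO$ be the ring of germs of holomorphic functions along $S$, or equivalently of real-analytic CR functions on $S$. By Hartogs' theorem each $Y\in\cO$ extends holomorphically to a ball of radius greater than $1$. Hence its expansion $Y=\sum_{\ell\geq0}Y^\ell$ into homogeneous polynomials converges absolutely and uniformly on $S$. Set $Y^\ell=0$ for $\ell<0$. By the maximum principle, an identity between elements of $\cO$ which holds on $S$ holds on the unit ball.

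A rational sphere map of degree $d$ is written $H=P/Q$, with polynomials $P$ and $Q$ of degree at most $d$ and $Q\neq0$ on $S$. For polynomial maps $Q=1$. Two maps $H$ and $G$ are \textit{unitarily equivalent} if $H=U\circ G\circ A$ for unitary matrices $U$ and $A$.

\begin{definition}
For $H=P/Q:S\to\Sphere{2m-1}$ define the $\cO$-linear map
\[
\Phi_H:\cO^m\to C(S),\qquad \Phi_H(X)=|Q|^2X\cdot\bar H=QX\cdot\bar P.
\]
\end{definition}

Since $|Q|^2>0$ on $S$, the map $H$ is holomorphically nondegenerate if and only if $\Phi_H$ is injective, and $X\in\hol(H)$ if and only if $\Phi_H(X)$ is purely imaginary.

\subsection{Fourier components}

For $f\in C(S)$ and $k\in\mathbb Z$ put
\[
f_k(z)=\frac1{2\pi}\int_0^{2\pi}f(e^{it}z)e^{-ikt}\,dt,
\qquad\text{so that}\qquad(\bar f)_k=\overline{f_{-k}}.
\]
A polynomial has \textit{bidegree} $(a,b)$ if it is homogeneous of degree $a$ in $z$ and of degree $b$ in $\bar z$. Such a polynomial equals its Fourier component of index $a-b$, and its other components vanish. This has the following consequence.

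\begin{itemize}
\item[($*$)] Suppose that a sum of polynomials of bidegrees $(a_j,b_j)$, with pairwise distinct differences $a_j-b_j$, converges uniformly to $0$ on $S$. Then every summand is the zero polynomial.
\end{itemize}

Indeed, each summand is a Fourier component of the sum. It therefore vanishes on $S$, and by homogeneity on $\C^n$.

\section{Polynomials on the sphere and the homogeneous sphere map}\label{sec:hom}

In this section the space which receives all infinitesimal deformations is introduced and related to $H^d_n$.

\begin{definition}
Let $W\subset C(S)$ be the complex span of the functions $z^\alpha\bar z^\beta$ with $|\alpha|,|\beta|\leq d$, and let $\Wim$ be the real subspace of its purely imaginary elements.
\end{definition}

As $W$ is closed under conjugation, $W=\Wim\oplus i\Wim$.

\begin{lemma}\label{lem:count}
The monomials $z^\alpha\bar z^\beta$ with $\max(|\alpha|,|\beta|)=d$ form a basis of $W$, and
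\[
\dim_\R\Wim=\dim_\C W=\frac{2d+n}{n}K^2.
\]
\end{lemma}

\begin{proof}
These monomials span $W$, because multiplication by $\|z\|^2$ raises the bidegree by $(1,1)$ and changes nothing on $S$. They are independent by ($*$), because a pair $(a,b)$ with $\max(a,b)=d$ is determined by $a-b$. There are $K$ multiindices of length $d$ and $\binom{n+d-1}{n}=\frac dnK$ of smaller length, so the basis has $K^2+2\frac dnK^2$ elements.
\end{proof}

That the first assertion of the next lemma can be obtained from Fourier coefficients is remarked in \cite[Section 3.1]{Reiter19}.

\begin{lemma}\label{lem:hom}
The map $\Phi_{H^d_n}$ is injective, and its image contains $W$.
\end{lemma}

\begin{proof}
Suppose that $\sum_\ell X^\ell\cdot\bar H^d_n=0$ on $S$. The $\ell$-th term has bidegree $(\ell,d)$, so it is the zero polynomial by ($*$). Comparing the coefficients of the monomials $\bar z^\beta$ gives $X^\ell=0$.

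The image is the $\cO$-module generated by the $\bar z^\gamma$ with $|\gamma|=d$. For $|\beta|\leq d$ it thus contains $z^\alpha\bar z^\beta\|z\|^{2(d-|\beta|)}$, which equals $z^\alpha\bar z^\beta$ on $S$.
\end{proof}

\section{Infinitesimal deformations of rational sphere maps}\label{sec:inf}

In this section Theorem~\ref{thm:main} is deduced from the observation described in the introduction.

\begin{lemma}\label{lem:key}
If $H$ is a rational sphere map of degree $d$, then $\Phi_H(\hol(H))=\Wim\cap\Phi_H(\cO^m)$.
\end{lemma}

\begin{proof}
It has to be shown that a purely imaginary function $f=Y\cdot\bar P$, with $Y\in\cO^m$, belongs to $W$. Expanding $Y$ and $P$ gives $f=\sum_kf_k$, where
\[
f_k=\sum_{j=0}^dY^{j+k}\cdot\overline{P^j}.
\]
So $f_k\in W$ for $k\leq0$, and $f_k=0$ for $k<-d$. From $f=-\bar f$ one gets $f_k=-\overline{f_{-k}}$. Hence $f_k\in W$ for $k>0$ too, and $f_k=0$ for $k>d$.
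\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Phi_H$ is injective, Lemmas~\ref{lem:key} and~\ref{lem:count} give
\begin{equation}\label{eq:bound}
\dim_\R\hol(H)=\dim_\R\bigl(\Wim\cap\Phi_H(\cO^m)\bigr)\leq\frac{2d+n}{n}K^2.
\end{equation}
The image of $\Phi_H$ is a complex vector space, so equality holds if and only if
\begin{equation}\label{eq:equality}
W\subset\Phi_H(\cO^m).
\end{equation}
By Lemma~\ref{lem:hom}, the map $H^d_n$ is holomorphically nondegenerate and attains the bound. So does $U\circ H^d_n\circ A$ for unitary $U$ and $A$, since $X\mapsto U\circ X\circ A$ identifies the two spaces of infinitesimal deformations.

Conversely, let $H$ be polynomial and satisfy \eqref{eq:equality}. Choose $Y_1,\ldots,Y_K\in\cO^m$ with $Y_j\cdot\bar H=\bar h_j$ on $S$. Then
\[
\Bigl(\sum_jh_jY_j\Bigr)\cdot\bar H=\sum_j|h_j|^2=1=H\cdot\bar H\qquad\text{on }S,
\]
so $H=\sum_jh_jY_j$ by nondegeneracy. This identity holds on the ball and shows that $H$ vanishes to order at least $d$ at the origin. As $H$ has degree $d$, it follows that
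\[
H=\sum_jh_jY_j(0)=UH^d_n,
\]
where $U$ is the $m\times K$ matrix with columns $Y_j(0)$.

It remains to see that $U$ is unitary. One has $\Phi_H(X)=\Phi_{H^d_n}(U^*X)$, so $U^*$ is injective because $\Phi_H$ is. Taking $X=Y_j$ and using Lemma~\ref{lem:hom} gives $U^*Y_j=e_j$, the $j$-th unit vector of $\C^K$. At the origin this reads $U^*U=I$. Hence $U^*$ is bijective, $m=K$, and $U$ is unitary.
\end{proof}

\begin{remark}\label{rem:degenerate}
If $0\neq X\in\ker\Phi_H$, then $\hol(H)$ contains the independent elements $z_1^kX$, $k\geq0$. So, as noted in \cite[Proposition 2]{Reiter19}, a map with $\dim_\R\hol(H)<\infty$ is holomorphically nondegenerate. The characterization of $H^d_n$ is therefore valid among all polynomial sphere maps of degree $d$, which is the form it takes in \cite[Theorem 4]{Reiter19}.
\end{remark}

\section{Nondegeneracy conditions and the reflection matrix}\label{sec:nondeg}

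In this section Theorem~\ref{thm:rank} is proved and combined with \eqref{eq:equality}. Let $H=P/Q:S\to\Sphere{2m-1}$ be a rational map of degree $d$, and write $\bar P(\zeta)$ for $\overline{P(\bar\zeta)}$.

\begin{definition}[Lamel \cite{Lamel01}]
For $p\in S$ let $E(p)\subset\C^m$ be spanned by the vectors $(\bar L_1\cdots\bar L_k\bar H)(p)$, where $k\geq0$ and $\bar L_1,\ldots,\bar L_k$ are CR vector fields of $S$. The map $H$ is \textit{finitely nondegenerate} at $p$ if $E(p)=\C^m$.
\end{definition}

The fields $\bar L_{ij}=z_i\partial_{\bar z_j}-z_j\partial_{\bar z_i}$ generate all CR vector fields of $S$. By the Leibniz rule, $E(p)$ is unchanged if only these fields are used and $\bar H$ is replaced by $\bar P=\bar Q\bar H$.

\begin{definition}[D'Angelo \cite{DAngelo03}]
The \textit{reflection matrix} is the $K\times m$ matrix $V_H(z)$ of holomorphic polynomials given by
\begin{equation}\label{eq:V}
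\bigl(V_H(z)v\bigr)\cdot H^d_n(\zeta)=\sum_{j=0}^d(z\cdot\zeta)^{d-j}\,v\cdot\bar P^j(\zeta),
\qquad v\in\C^m,\quad z,\zeta\in\C^n.
\end{equation}
\end{definition}

The right-hand side is homogeneous of degree $d$ in $\zeta$, so $V_H$ exists and is unique. Taking $z\in S$ and $\zeta=\bar z$ gives
\begin{equation}\label{eq:factor}
\Phi_H(X)=\Phi_{H^d_n}(QV_HX),\qquad X\in\cO^m.
\end{equation}

The proof of (a) joins two known facts, both verified below. CR derivatives are derivatives along Segre varieties (see \cite{BER99}), and the kernel of $V_H$ is determined by the values of $H$ on these varieties (see \cite[Theorem 4.1]{DAngelo03}).

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
For (a), fix $v\in\C^m$ and put $g(\zeta)=v\cdot\bar P(\zeta)$. The fields $\bar L_{ij}$ have holomorphic coefficients. Applying a product of them to $g(\bar z)$ at $z=p$ is therefore the same as applying the corresponding product of the constant fields $p_i\partial_{\zeta_j}-p_j\partial_{\zeta_i}$ to $g$ at $\zeta=\bar p$. These constant fields span the directions of the hyperplane $\Sigma=\{\zeta:p\cdot\zeta=1\}$, which contains $\bar p$. By Taylor's formula, $v\cdot E(p)=0$ if and only if $g$ vanishes on $\Sigma$.

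By \eqref{eq:V}, $g$ agrees on $\Sigma$ with $(V_H(p)v)\cdot H^d_n(\zeta)$. This polynomial is homogeneous and $0\notin\Sigma$, so it vanishes on $\Sigma$ if and only if $V_H(p)v=0$. Thus $\ker V_H(p)$ is the annihilator of $E(p)$, and the rank of $V_H(p)$ equals $\dim E(p)$.

For (b), note that $\ker\Phi_H=\{X\in\cO^m:V_HX=0\}$ by \eqref{eq:factor} and Lemma~\ref{lem:hom}. If some $m\times m$ minor of $V_H$ is a nonzero polynomial, then $V_H$ has rank $m$ on a dense open subset of $S$, and this kernel is trivial. Otherwise $V_H$ has rank less than $m$ everywhere, and its columns are dependent over the field $\C(z)$. Clearing denominators then gives a nonzero polynomial element of the kernel.
\end{proof}

\begin{corollary}\label{cor:rational}
A rational map $H:S\to\Sphere{2m-1}$ of degree $d$ satisfies $\dim_\R\hol(H)=\dim_\R\hol(H^d_n)$ if and only if $m=K(n,d)$ and $H$ is finitely nondegenerate at every point of $S$.
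\end{corollary}

\begin{proof}
Assume that the dimensions agree. Then $H$ is holomorphically nondegenerate by Remark~\ref{rem:degenerate}, so $m\leq K$ by Theorem~\ref{thm:rank}(b). By \eqref{eq:equality} there are $Y_j\in\cO^m$ with $\Phi_H(Y_j)=\bar h_j$, and \eqref{eq:factor} and Lemma~\ref{lem:hom} give $QV_HY_j=e_j$ for $1\leq j\leq K$. Hence $V_H$ has rank $K$ at every point of $S$. So $m=K$, and Theorem~\ref{thm:rank}(a) applies.

Conversely, the two conditions say that $QV_H$ is a square matrix whose determinant has no zero on $S$. It is then invertible over $\cO$. By \eqref{eq:factor} and Lemma~\ref{lem:hom}, $\Phi_H$ is injective and satisfies \eqref{eq:equality}, so equality holds in \eqref{eq:bound}.
\end{proof}

\begin{example}
An automorphism of the ball which moves the origin has degree $1$ and satisfies the conditions of Corollary~\ref{cor:rational}, but it is not unitarily equivalent to the identity $H^1_n$. The last assertion of Theorem~\ref{thm:main} therefore needs the hypothesis that $H$ is polynomial.
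\end{example}

\end{document}
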